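\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dk}{d_{\mathrm{Kol}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\ave}{ave}

\title{\bfseries A Lindeberg--Feller theorem and dimension-free inference for the Hilbert-space norm of $U$-statistics}
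\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the Gaussian approximation of the norm of a nondegenerate Hilbert-valued $U$-statistic. The kernel needs only a second moment, and neither the dimension nor the spectrum of the H\'ajek covariance is restricted. The approximation holds for all sample sizes between $n/2$ and $n$ if and only if a Lindeberg condition holds and the unbiased estimator of the total variance is consistent on the Hilbert--Schmidt scale. The same conditions characterize the validity of a diagonal-free multiplier bootstrap. The second condition is the source of the known restrictions on the dimension, and we show that inference does not need it. The bootstrap confidence balls are asymptotically exact even when the Gaussian approximation fails. Under a bounded kurtosis and a weak spectral condition, their coverage error is $O(n^{-1/2})$ in every dimension. For general kernels and null distributions, the associated test is locally minimax, with the exact constant when no eigenvalue dominates. For the pairwise Kendall's tau coefficients of a well-conditioned Gaussian copula, we obtain valid inference for any number of variables.
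\end{abstract}

\section{Introduction}
\subsection{Overview}

Let $X_1,X_2,\dots$ be independent with common law $P$ on a measurable space $\mathcal X$. Let $h:\mathcal X^r\to\mathcal H$ be a symmetric kernel of fixed order $r$ with values in a separable Hilbert space, and put $\theta=\E h(X_1,\dots,X_r)$. The model $(\mathcal X,P,h,\mathcal H)$ may depend on an index $n$. For a sample of size $m$, set
\[
U_m=\binom mr^{-1}\sum_{i_1<\dots<i_r\le m}h(X_{i_1},\dots,X_{i_r}),\qquad T_m=\frac{\sqrt m}{r}(U_m-\theta).
\]
Confidence balls and quadratic tests for $\theta$ are usually justified by comparing $\|T_n\|$ with the norm of a Gaussian element. We ask exactly when this comparison is valid, and what inference remains possible when it is not.

For sample means in $\R^d$, Fang and Koike \cite{FK} proved Gaussian approximation over centered balls when $d=o(n)$, and showed that this cannot be relaxed in the worst case. Xu, Zhang and Wu \cite{XZW} gave sufficient conditions of Lyapunov type. More recently, Naumov et al.\ \cite{NSSU} obtained bounds in terms of effective dimensions, and Zhilova \cite{Zh} found sharp worst-case bounds over all ellipsoids. For $U$-statistics, the work closest to ours is that of Chakraborty and Das \cite{CD}. Under fourth moments they bound the Gaussian and bootstrap errors. For an isotropic covariance their Gaussian bound is $n^{-1/8}+(d/n)^{1/6}$, and they prove minimax rate-optimality for Kendall's tau when $d=o(n)$. They note that sharp conditions on the dimension are poorly understood for nonlinear statistics. These results give sufficient conditions and worst-case examples. They do not characterize the models in which the approximation holds.

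A second line of work removes the diagonal terms of the squared norm, following Chen and Qin \cite{CQ}. For means, resampling is then consistent under arbitrary covariances \cite{WX,SZ}. For general kernels, Zhang, Wang and Shao \cite{ZWS} obtain normal limits under cumulant conditions. Sample splitting gives tests that do not depend on the dimension, at a loss of power \cite{KR}. The statistic without its diagonal is a degenerate $U$-statistic. For these, the rate $n^{-1/2}$ is known when the kernel is fixed \cite{LLSSX}, and slower rates are known uniformly over kernels \cite{HLDG}.

\subsection{Our contributions}
\begin{itemize}
\item Theorem~\ref{thm:LF} characterizes the Gaussian and bootstrap approximation of $\|T_m\|$ under second moments. The main point is necessity, which to our knowledge is new even for sample means. Its proof shows that an approximation valid on one window of sample sizes extends to all comparable sample sizes, and that this forces a certain variance estimator to be asymptotically constant. The result is a high-dimensional counterpart of the theorems of Lindeberg--Feller and Raikov, and of the bootstrap equivalences in \cite{GZ,Ma}.

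\item Theorems~\ref{thm:boot} and~\ref{thm:rate} give confidence balls for a general kernel with no relation between the dimension and $n$. Their coverage error is $O(n^{-1/2})$ under moment and spectral conditions that do not involve the dimension.

\item Theorem~\ref{thm:minimax} shows that $\|\Gamma\|_\hs^{1/2}/\sqrt n$ is the local minimax separation radius for general kernels, where $\Gamma$ is the H\'ajek covariance. When no eigenvalue dominates, it identifies the exact power envelope and shows that our test attains it.
\end{itemize}
Unlike \cite{CD}, we treat only identically distributed observations. Section~\ref{sec:main} states the approximation results and Section~\ref{sec:app} the applications. The proofs are in the appendices.

\subsection{Notation}
Limits are taken as $n\to\infty$, and the dependence of the model on $n$ is suppressed. We write $m\asymp n$ for a sequence of sample sizes with $m/n$ bounded away from $0$ and $\infty$. All sample sizes are at least $4r$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $r$ and on the fixed parameters of a statement, but not on $n$ or the dimension.

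The Kolmogorov distance is $\dk$. In $\dk^\star$, the law of the first argument is conditional on the data. We write $\|\cdot\|_q$ for the $L^q$ norm, $\ave$ for an arithmetic mean, and $z_1,z_2,\dots$ for standard normal variables independent of each other and of the data. For a self-adjoint Hilbert--Schmidt operator $B$ with eigenvalues $\lambda_j$ ordered by decreasing modulus, let
\[
\Lambda_q(B)^2=\sum_{j\ge q}\lambda_j^2,\qquad G(B)=\sum_j\lambda_j(z_j^2-1).
\]
A kernel is \emph{canonical} if its integral in each argument vanishes. A statistic has \emph{degree at most $D$} if it is a sum of terms each depending on at most $D$ observations.

\section{Approximation results}\label{sec:main}
\subsection{Preliminaries}

Assume throughout that $\E\|h\|^2<\infty$. For an index set $I$ of size $r$, write $h_I=h(X_i:i\in I)$. The Hoeffding decomposition is
\[
h_I-\theta=\sum_{\emptyset\ne S\subset I}g_{|S|}(X_i:i\in S),
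\]
with canonical kernels $g_1,\dots,g_r$. Let $\Gamma_a=\Cov(g_a)$, $g=g_1$, $\Gamma=\Gamma_1$ and $\sigma=\|\Gamma\|_\hs$, and assume $\sigma>0$. Then
\[
\Sigma_m:=\Cov(T_m)=\frac m{r^2}\sum_{a=1}^r\binom ra^2\binom ma^{-1}\Gamma_a .
\]
Since the $\Gamma_a$ are nonnegative and $\Cov(h)=\sum_a\binom ra\Gamma_a$,
\begin{equation}\label{eq:rho}
\rho_m:=\frac{\|\Sigma_m-\Gamma\|_\hs}{\sigma}\asymp\frac1\sigma\sum_{a\ge2}m^{1-a}\|\Gamma_a\|_\hs\lesssim\frac{\|\Cov(h)\|_\hs}{m\sigma}.
\end{equation}
The normalized Gram kernel and the norm of its sections are
\[
k(x,y)=\la g(x),g(y)\ra/\sigma,\qquad b(x)=\{\E k(x,X_1)^2\}^{1/2}.
\]
Inside expectations, $k$ and $b$ stand for $k(X_1,X_2)$ and $b(X_1)$.

The central object is the statistic
\[
\hat v_m=\frac m{r^2}\Big(\|U_m\|^2-\ave_{I\cap J=\emptyset}\la h_I,h_J\ra\Big).
\]
It does not change when a constant is added to $h$. Hence
\begin{equation}\label{eq:W}
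\|T_m\|^2=\hat v_m+W_m,\qquad W_m=\frac m{r^2}\ave_{I\cap J=\emptyset}\la h_I-\theta,h_J-\theta\ra .
\end{equation}
As $\E W_m=0$, the statistic $\hat v_m$ is unbiased for the total variance $\tr\Sigma_m$. For $r=1$ it is the trace of the sample covariance.

We resample only $W_m$. Let $\hat A$ be the symmetric $m\times m$ matrix with zero diagonal and
\[
\hat A_{ij}=\frac1{m-1}\ave\big\la h_{I\cup\{i\}}-h_{I'},\,h_{J\cup\{j\}}-h_{J'}\big\ra,\qquad i\ne j.
\]
The average runs over pairwise disjoint subsets $I,J,I',J'$ of $\{1,\dots,m\}\setminus\{i,j\}$ with $|I|=|J|=r-1$ and $|I'|=|J'|=r$. Put
\[
W_m^\star=\sum_{i\ne j}\hat A_{ij}z_iz_j .
\]
This is the multiplier scheme of Dehling and Mikosch \cite{DM}, applied to an estimate of the Gram matrix of $g$. The bootstrap version of $\|T_m\|^2$ is $\hat v_m+W_m^\star$.

\subsection{Gaussian approximation}

There are two natural Gaussian targets. Fix one of the choices $\Omega_m=\Gamma$ or $\Omega_m=\Sigma_m$, and let $Z_m\sim N(0,\Omega_m)$. Consider the following conditions.
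\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} $\rho_n\to0$.
\item\label{A2} For every $\epsilon>0$, $\ \E[k^2;|k|>\epsilon n]+\E[b^2;b>\epsilon\sqrt n]\to0$.
\item\label{A3} $(\hat v_m-\tr\Omega_m)/\sigma\to0$ in probability for every sequence $m\in[n/2,n]$.
\end{enumerate}
Condition~\ref{A1} is our definition of nondegeneracy. It is automatic for $r=1$. Because it uses the Hilbert--Schmidt norm, it allows the Hoeffding remainder to carry most of $\E\|T_n\|^2$.

\begin{theorem}\label{thm:LF}
Under \ref{A1}, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For some $0<c_1<c_2$, $\ \max_{c_1n\le m\le c_2n}\dk(\|T_m\|,\|Z_m\|)\to0$.
\item For every $m\asymp n$, $\ \dk(\|T_m\|,\|Z_m\|)\to0$.
\item For every $m\asymp n$, $\ \dk^\star(\hat v_m+W_m^\star,\|Z_m\|^2)\to0$ in probability.
\item Conditions \ref{A2} and \ref{A3} hold.
\end{enumerate}
\end{theorem}

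The variable $\|T_m\|^2$ need not have a finite variance, and $\Gamma$ may have any rank. The conditions can often be checked by moments.

\begin{proposition}\label{prop:suff}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\E\|h-\theta\|^4=o(n\sigma^2)$, then \ref{A1}--\ref{A3} hold for both choices of $\Omega_m$.
\item Assume \ref{A1}. If there is one finite $B$ such that $\limsup\Var(\|T_m\|^2)/\sigma^2\le B$ for every $m\asymp n$, then \ref{A3} holds with $\Omega_m=\Sigma_m$.
\end{enumerate}
\end{proposition}

Thus, for convergence, only the first of the terms in the bound of \cite{CD} is needed, and without its spectral factor. Part~(ii) can apply when the approximation fails for the H\'ajek projection itself; see Proposition~\ref{prop:kendall}(iv).

\begin{remark}\label{rem:ell}
Let $r=1$, so that $\hat v_m=m^{-1}\sum_i\|g(X_i)\|^2-W_m/m$. If $\|g\|$ is constant, then \ref{A3} holds in every dimension. Now let $g=R\zeta$, where $\zeta\sim N(0,I_d)$ and $R>0$ is a fixed, bounded, nonconstant variable independent of $\zeta$. Then \ref{A2} always holds, $\sigma\asymp\sqrt d$, and $\hat v_n$ fluctuates on the scale $d/\sqrt n$. The approximation therefore holds exactly when $d=o(n)$, which is the threshold of \cite{FK}.
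\end{remark}

\begin{remark}
The window in (a) cannot be replaced by the single size $m=n$. Take $P=N(0,I_n)$ and
\[
h(x,y,z)=x+y+z-x\la y,z\ra-y\la x,z\ra-z\la x,y\ra .
\]
Then $g(x)=x$, $\sigma=\sqrt n$ and $\tr\Omega_m=n+O(1)$, and \ref{A1} and \ref{A2} hold. Put $Q_m=\sum_{i\ne j}\la X_i,X_j\ra/(m-1)$. For $m\asymp n$ we have $\E\|\sum_{i\ne j}X_i\la X_i,X_j\ra\|^2\lesssim n^4$, so $T_m=\{1-Q_m/(m-2)\}\sqrt m\,\bar X+O_P(n^{-1/2})$. It follows that
\[
\|T_m\|^2-n=(1-2n/m)Q_m+O_P(1).
\]
Since $Q_m/\sqrt n\Rightarrow N(0,2)$ and this law is symmetric, the approximation holds at $m=n$. It fails whenever $m/n$ tends to any other positive limit.
\end{remark}

\subsection{Bootstrap approximation}

Fix $\alpha\in(0,1)$ and let $q^\star$ be the conditional $(1-\alpha)$-quantile of $W_n^\star$. Define the confidence ball
\[
\mathcal C_n=\big\{\vartheta\in\mathcal H:\ n\|U_n-\vartheta\|^2/r^2\le\hat v_n+q^\star\big\}.
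\]
By \eqref{eq:W}, $\theta\in\mathcal C_n$ if and only if $W_n\le q^\star$. The term $\hat v_n$ cancels, and so \ref{A3} is not needed.

\begin{theorem}\label{thm:boot}
Under \ref{A1} and \ref{A2}, for every $m\asymp n$,
\[
\dk(W_m,G(\Gamma))\to0,\qquad \dk^\star(W_m^\star,G(\Gamma))\to0\ \text{ in probability}.
\]
Consequently $\Prob(\theta\in\mathcal C_n)\to1-\alpha$.
\end{theorem}

This covers the second example of Remark~\ref{rem:ell} for all $d$. By contrast, a bootstrap law $N(0,\hat\Gamma)$ with $\operatorname{rank}\hat\Gamma\le n$, such as the jackknife multiplier bootstrap of \cite{CD}, has $\|\hat\Gamma\|_\hs^2\ge(\tr\hat\Gamma)^2/n$. For $\Gamma=I_d$ and $d/n\to\infty$, it cannot reproduce both the mean and the variance of the squared Gaussian norm.

\begin{theorem}\label{thm:rate}
Suppose that $\E k^4\le K$ and $\Lambda_7(\Gamma)\ge\sigma/K$. Put $\varepsilon_n=(n^{-1}+\rho_n)^{1/2}$ and $\delta_n=\|\hat v_n-\tr\Omega_n\|_2/\sigma$. Then
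\begin{align}
\dk(W_n,G(\Gamma))+\E\,\dk^\star(W_n^\star,G(\Gamma))&\le C\varepsilon_n,\label{eq:r1}\\
|\Prob(\theta\in\mathcal C_n)-(1-\alpha)|&\le C_\alpha\varepsilon_n,\label{eq:r2}\\
\dk(\|T_n\|,\|Z_n\|)+\E\,\dk^\star(\hat v_n+W_n^\star,\|Z_n\|^2)&\le C(\varepsilon_n+\delta_n),\label{eq:r3}
\end{align}
where $C$ depends only on $(r,K)$ and $C_\alpha$ only on $(r,K,\alpha)$.
\end{theorem}

Let $h'$ be an independent copy of $h=h(X_1,\dots,X_r)$. A convenient moment condition is
\begin{enumerate}[label=(B.\arabic*)]
\item\label{B1} $\E\la h-\theta,h'-\theta\ra^4\le K\sigma^4$.
\end{enumerate}
By Jensen's inequality and \eqref{eq:rho}, it gives $\E k^4\le K$ and $\rho_n\lesssim1/n$. It therefore implies \ref{A1}, \ref{A2} and $\varepsilon_n\lesssim n^{-1/2}$.

\begin{remark}
No estimator of the law of $W_n$ has uniform error $o(n^{-1/2})$. For $h(x)=x$, samples from $N(0,I_7)$ and $N(0,(1+n^{-1/2})I_7)$ are contiguous, while the two laws of $W_n$ are at distance of order $n^{-1/2}$. For the unmodified norm, \eqref{eq:delta} below gives $\delta_n\lesssim\sqrt{d/n}$ when $\Gamma=I_d$ and the coordinates of $h$ have bounded fourth moments. If $\E k^4$ is also bounded, \eqref{eq:r3} improves $n^{-1/8}+(d/n)^{1/6}$ to $\sqrt{d/n}$. The spectral condition only keeps $\Gamma/\sigma$ away from operators of rank six. We do not claim that seven is the smallest possible index.
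\end{remark}

\section{Applications to statistical inference}\label{sec:app}

To test $H_0:\theta=0$, use $\hat\phi_n=\ind\{0\notin\mathcal C_n\}$. Theorems~\ref{thm:boot} and~\ref{thm:rate} control its size. We compare its power with that of tests which know the null distribution.

Let $P_0$ be a sequence of laws with $\theta(P_0)=0$ that satisfy \ref{B1}, and let $\Gamma$ and $\sigma$ refer to $P_0$. Suppose that $\eta_n\to0$ and
\begin{enumerate}[label=(B.\arabic*),start=2]
\item\label{B2} $(\tr\Gamma)\log n=o(\eta_n^2\,n\sigma)$.
\end{enumerate}
Such an $\eta_n$ exists whenever $\tr\Gamma/\sigma=o(n/\log n)$. For $\Gamma=I_d$ this means $d=o(n^2/\log^2n)$. For $\beta>0$ define the local alternatives
\[
\mathcal A_n(\beta)=\big\{P:\ |dP/dP_0-1|\le\eta_n,\ \ n\|\theta(P)\|^2\ge r^2\beta\sigma\big\}.
\]

\begin{theorem}\label{thm:minimax}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any law with $\E\|h\|^2<\infty$, $\sigma>0$ and $\theta\ne0$, with $\sigma$ and $\rho_n$ computed under that law,
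\[
\Prob(\hat\phi_n=0)\le C_\alpha\frac{(1+\rho_n)\sigma}{n\|\theta\|^2}.
\]
\item Under \ref{B1} and \ref{B2}, $\liminf_n\inf_{\mathcal A_n(\beta)}\E_P\hat\phi_n\ge1-C_\alpha/\beta$. Every sequence of tests with $\E_{P_0}\phi_n\le\alpha+o(1)$ satisfies
\[
\limsup_n\inf_{\mathcal A_n(\beta)}\E_P\phi_n\le\alpha+(e^{\beta^2/2}-1)^{1/2}.
\]
\item If also $\|\Gamma\|_\op=o(\sigma)$, then for every such sequence of tests
\[
\limsup_n\inf_{\mathcal A_n(\beta)}\E_P\phi_n\le\lim_n\inf_{\mathcal A_n(\beta)}\E_P\hat\phi_n=\Phi\Big(\frac\beta{\sqrt2}-\Phi^{-1}(1-\alpha)\Big),
\]
where $\Phi$ is the standard normal distribution function.
\end{enumerate}
\end{theorem}

The radius $(\sigma/n)^{1/2}$ was shown in \cite{CD} to be sufficient under restrictions on the dimension, and to be necessary for Kendall's tau at independence. Sharp envelopes of this form are known in Gaussian models \cite{IS,CM}. Our lower bound uses Ingster's random-sign prior, placed on perturbations of $P_0$ along the H\'ajek projection.

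\subsection{Kendall's tau}

Let $\mathcal X=\R^p$, $d=p(p-1)/2$ and
\[
h(x,y)=\big(\operatorname{sign}(x_j-y_j)\operatorname{sign}(x_l-y_l)\big)_{j<l}.
\]
Then $\theta=\tau$ is the vector of Kendall's tau coefficients. A hypothesis $\tau=\tau_0$ is tested with the kernel $h-\tau_0$.

\begin{proposition}\label{prop:kendall}
Let $P$ have continuous marginals and a Gaussian copula whose correlation matrix has eigenvalues in $[1/K,K]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $n\ge8$ and all $p\ge p_0(K)$, $\ |\Prob(\tau\in\mathcal C_n)-(1-\alpha)|\le C_{\alpha,K}\,n^{-1/2}$.
\item For $\tau_0\ne\tau$, $\ \Prob(\tau_0\in\mathcal C_n)\le C_{\alpha,K}\,p/(n\|\tau-\tau_0\|^2)$.
\item If $p\to\infty$ and $p\log n=o(n)$, then Theorem~\ref{thm:minimax}\textup{(iii)} applies with $P_0=P$, the kernel $h-\tau$ and a suitable $\eta_n$.
\item If the coordinates are independent, then statement \textup{(b)} of Theorem~\ref{thm:LF} holds with $\Omega_m=\Sigma_m$ for every sequence $p$. For the H\'ajek projection $m^{-1/2}\sum_ig(X_i)$, it holds if and only if $p=o(n)$.
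\end{enumerate}
\end{proposition}

The corresponding results in \cite{CD} require $p^2=o(n)$. The first assertion of (iv) agrees with the normal limit of Leung and Drton \cite{LD}. The second shows that an argument which first replaces $T_m$ by its linear part cannot give a sharp criterion.

\appendix
\section{Appendix: Preliminary lemmas}

In Appendices A and B we translate and rescale $h$ so that $\theta=0$ and $\sigma=1$. We use three standard facts about Gaussian quadratic forms.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Realized as double Wiener--It\^o integrals, $\|G(B)-G(B')\|_2=\sqrt2\,\|B-B'\|_\hs$. If $\|B\|_\hs\le1$, then $\E e^{|G(B)|/4}\le C$.
\item\label{G2} The characteristic function of $G(B)$ is $\psi_B(t)=\exp\{\tr f_t(B)\}$, where
\[
f_t(x)=-\tfrac12\log(1-2\ii tx)-\ii tx=-2t^2x^2\int_0^1\frac{s\,ds}{1-2\ii tsx}.
\]
For each $q\ge1$, keeping the terms of degree $q$ in the product gives
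\[
|\psi_B(t)|^{-4}=\prod_j(1+4t^2\lambda_j^2)\ge1+\{2t\Lambda_q(B)\}^{2q}/q!.
\]
\item\label{G3} Let $\zeta_i$ be independent $N(0,\Omega)$, let $D$ be bounded and self-adjoint, and put $B=\Omega^{1/2}D\Omega^{1/2}$. Then
\[
\frac1{m-1}\sum_{i\ne j}\la\zeta_i,D\zeta_j\ra=m\la\bar\zeta,D\bar\zeta\ra-\frac1{m-1}\sum_i\la\zeta_i-\bar\zeta,D(\zeta_i-\bar\zeta)\ra
\]
is distributed as $G(B)$ plus an independent centered variable of variance $2\|B\|_\hs^2/(m-1)$.
\end{enumerate}
For a symmetric real kernel $\kappa$, let $A_\kappa$ be the matrix with entries $\kappa(X_i,X_j)\ind\{i\ne j\}/(m-1)$, and let $Q_m(\kappa)$ be the sum of its entries. Write $Q_m=Q_m(k)$. The integral operator of $k$ on $L^2(P)$ has the same nonzero eigenvalues as $\Gamma$. Since $\tr\hat A=0$, the conditional law of $W_m^\star$ is that of $G(\hat A)$.

\begin{lemma}\label{lem:proj}
$\E(W_m-Q_m)^2\lesssim\rho_m+\rho_m^2$ and $\E\|\hat A-A_k\|_\hs^2\lesssim m^{-1}+\rho_m+\rho_m^2$.
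\end{lemma}

\begin{proof}
Insert the Hoeffding decomposition into $W_m/m$ and into $(m-1)\hat A_{ij}$. Each becomes a bounded linear combination of averages of kernels $\la g_a(x),g_{a'}(y)\ra$ over distinct indices. Such a kernel is canonical in all $a+a'$ arguments, and its second moment is $\tr(\Gamma_a\Gamma_{a'})\le\|\Gamma_a\|_\hs\|\Gamma_{a'}\|_\hs$. If $s$ of its indices are averaged, orthogonality bounds the second moment of the average by $Cm^{-s}\|\Gamma_a\|_\hs\|\Gamma_{a'}\|_\hs$.

In $W_m$ we have $s=a+a'$, and the term $a=a'=1$ is $Q_m$. In $(m-1)\hat A_{ij}$ we have $s\ge a+a'-2$, and the terms with $a=a'=1$ are $k(X_i,X_j)$ and terms with $s\ge1$. Now apply \eqref{eq:rho}.
\end{proof}

In high dimensions the spectrum of $A_\kappa$ need not be close in $\ell^2$ to that of the integral operator. The next lemma compares the two through an approximate intertwining.

\begin{lemma}[Spectrum of the diagonal-free Gram matrix]\label{lem:spec}
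Let $\kappa$ be symmetric and canonical, with $\E\kappa^2\le1$, $\E\kappa^4<\infty$ and integral operator $\cK$. Put
\[
\mathcal L(\kappa)=m^{-1}\E\{\E(\kappa^2\mid X_1)\}^2+m^{-2}\E\kappa^4 .
\]
There is a Hilbert-valued statistic $\Xi$ of degree at most $3$, with $\E\|\Xi\|^2\lesssim\mathcal L(\kappa)$, such that the following holds. If $B$ is a symmetric matrix and $\xi:=\|\Xi\|+\|B-A_\kappa\|_\hs\le1$, then
\[
|\tr f_t(B)-\tr f_t(\cK)|\le C(t^2+|t|^3)\xi,\qquad|\Lambda_7(B)^2-\Lambda_7(\cK)^2|\le C\xi .
\]
\end{lemma}

\begin{proof}
Write $A=A_\kappa$, $\kappa_{ij}=\kappa(X_i,X_j)$ and $v_i=\kappa(X_i,\cdot)\in L^2(P)$. Define $M:L^2(P)\to\R^m$ by $Mu=m^{-1/2}(\la v_i,u\ra)_i$. With Hilbert--Schmidt norms on the operator components, let
\[
\Xi=\big(\|A\|_\hs^2-\|\cK\|_\hs^2,\ \ \|M\|_\hs^2-\|\cK\|_\hs^2,\ \ M^*M-\cK^2,\ \ AM-M\cK,\ \ A^2-MM^*\big).
\]
For $l\notin\{i,j\}$ we have
\[
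\E\,v_i\otimes v_i=\cK^2,\qquad\E(\kappa_{il}v_l\mid X_i)=\cK v_i,\qquad\E(\kappa_{il}\kappa_{lj}\mid X_i,X_j)=\la v_i,v_j\ra .
\]
Put $w=\E\|v_1\|^4$, so that $\mathcal L(\kappa)=w/m+\E\kappa^4/m^2$. The first component has second moment $O(\mathcal L(\kappa))$ by the variance formula for $U$-statistics. The next two are centered sample means, with second moments at most $w/m$. Each row of $AM-M\cK$ has second moment $O(w/m^2)$. Each entry of $A^2-MM^*$ has second moment $O(w/m^3)$ off the diagonal and $O(\E\kappa^4/m^3)$ on it. Hence $\E\|\Xi\|^2\lesssim\mathcal L(\kappa)$.

Let $\xi\le1$. Then $A$, $B$ and $M$ have bounded Hilbert--Schmidt norms. By \ref{G2}, $f_t(x)=-t^2x^2+x^2\varphi(x)$, where $\varphi(0)=0$ and $|\varphi'|\le2|t|^3$. Comparing entries in the eigenbases of $A$ and $\cK$ gives
\[
\|\varphi(A)M-M\varphi(\cK)\|_\hs\le2|t|^3\|AM-M\cK\|_\hs .
\]
Also $\|\varphi(A)\|_\hs+\|\varphi(\cK)\|_\hs\le C|t|^3$. By Cauchy--Schwarz, consecutive members of the list
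\[
\tr\{A^2\varphi(A)\},\quad\tr\{M^*\varphi(A)M\},\quad\tr\{M^*M\varphi(\cK)\},\quad\tr\{\cK^2\varphi(\cK)\}
\]
differ by at most $C|t|^3\xi$. This proves the first bound for $A$. It extends to $B$ by the Hoffman--Wielandt inequality, because $|f_t'(x)|\le2t^2|x|$.

The operators $MM^*$ and $M^*M$ have the same nonzero eigenvalues. By Weyl's inequality, the ordered eigenvalues of $A^2$ and $\cK^2$ therefore differ by at most $2\xi$. Their traces differ by at most $\xi$. This proves the second bound for $A$. It extends to $B$ because $\Lambda_7$ is the Hilbert--Schmidt distance to the operators of rank at most six.
\end{proof}

The next two lemmas are the basis of the necessity proof. An event is called \emph{$N$-symmetric} if it is determined by $X_1,\dots,X_N$ and is invariant under their permutations. We use hypercontractivity on the slice \cite{LY,FOW}: if $S$ is a uniformly random $m$-subset of $\{1,\dots,N\}$ with $\gamma\le m/N\le1-\gamma$, and $F$ is a polynomial of degree at most $D$ in the indicators $\ind\{i\in S\}$, then
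\begin{equation}\label{eq:hyper}
\|F\|_q\le C(q,D,\gamma)\|F\|_2,\qquad q\ge2 .
\end{equation}
Put $V_m=\|T_m\|^2-\tr\Omega_m$.

\begin{lemma}[Extension from a window]\label{lem:window}
Let $G_\infty$ satisfy $\E e^{|G_\infty|/4}<\infty$, and suppose that $\max_{c_1n\le m\le c_2n}\dk(V_m,G_\infty)\to0$. For every integer $L\ge\max(2c_2,1/c_1)$ there are $Ln$-symmetric events $\cE$ with $\Prob(\cE)\to1$ such that, for every integer $q\ge1$,
\[
\max_{n/L\le m\le Ln}\big|\E[V_m^q;\cE]-\E G_\infty^q\big|\to0 .
\]
\end{lemma}

\begin{proof}
Let $N=Ln$. For $S\subset\{1,\dots,N\}$, let $V(S)$ be $V_{|S|}$ computed from $(X_i)_{i\in S}$. Put $\mu_q(m)=\ave_{|S|=m}V(S)^q$.

\medskip\noindent\textbf{Step 1: interpolation in $m$.}
The function $\pi(m)=\binom mr^2/m$ is a polynomial, and
\[
\pi(|S|)V(S)=r^{-2}\sum_{I,J\subset S}\la h_I,h_J\ra-\pi(|S|)\tr\Omega_{|S|}.
\]
The last term is a polynomial in $|S|$ of degree at most $2r$. This is clear for $\Omega_m=\Gamma$, and for $\Omega_m=\Sigma_m$ it is the expectation of the first term. So the right side is a polynomial of degree at most $2r$ in the indicators $\ind\{i\in S\}$.

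A product of $j$ distinct indicators has average $\binom mj/\binom Nj$ over $|S|=m$. This is the symmetrization of Minsky and Papert \cite{MP}, and it shows that $\pi(m)^q\mu_q(m)$ is a polynomial in $m$ of degree at most $2rq$. Choose $2rq+1$ integer nodes $m_j\in[c_1n,c_2n]$ at mutual distances of order $n$. Lagrange interpolation gives
\begin{equation}\label{eq:interp}
\mu_q(m)=\sum_jw_j(m)\mu_q(m_j),\qquad n/L\le m\le N,
\end{equation}
with deterministic weights bounded uniformly in $m$ and $n$. Interpolating $\pi^q$ itself shows that $\sum_jw_j(m)=1$.

\medskip\noindent\textbf{Step 2: truncation.}
Let $\eta=n^{-1}+\max_{c_1n\le m\le c_2n}\dk(V_m,G_\infty)$ and $\tau=\log^2(1/\eta)$. Let $\cE$ be the event that $\mu_2(m_j)\le\tau$ at all the nodes used for $q=2$. Given the data, \eqref{eq:hyper} and the Paley--Zygmund inequality show that $V(S)^2\ge\mu_2(m_j)/2$ for a proportion at least $c$ of the sets of size $m_j$. Hence
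\[
\Prob(\cE^c)\le C\sum_j\Prob(V_{m_j}^2>\tau/2)\le C\eta^c .
\]

Let $m\in[c_1n,c_2n]$. On $\cE$, \eqref{eq:interp} gives $\mu_2(m)\le C\tau$, and then \eqref{eq:hyper} gives $\mu_{2q}(m)\le C\tau^q$. By symmetry, $\E[V_m^{2q};\cE]=\E[\mu_{2q}(m);\cE]\le C\tau^q$. The distribution functions of $V_m\ind_\cE$ and $G_\infty$ therefore differ at $x$ by at most $C\min(\eta^c,\tau^qx^{-2q})$. Integrating against $q|x|^{q-1}$ gives
\[
|\E[V_m^q;\cE]-\E G_\infty^q|\le C(\eta^c\tau^q)^{1/2}\to0 .
\]
Finally, multiply \eqref{eq:interp} by $\ind_\cE$ and take expectations. This extends the convergence to all $m\in[n/L,N]$.
\end{proof}

\begin{lemma}[Stability of the variance estimator]\label{lem:stable}
Suppose there is $B<\infty$ such that, for every large integer $L$, there are constants $a_m$ and $Ln$-symmetric events $\cE$ with $\Prob(\cE)\to1$ and
\[
\limsup_n\max_{n/L\le m\le Ln}\E[(\|T_m\|^2-a_m)^2;\cE]\le B .
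\]
Then for every $m\asymp n$ there are constants $d_m$ such that $\hat v_m-d_m\to0$ in probability.
\end{lemma}

\begin{proof}
For $0\le s\le r$, put
\[
\zeta_{s,m}=\ave_{|I\cap J|=s}\la h_I,h_J\ra,\qquad Y_{s,m}=m^{1-s}\zeta_{s,m},
\]
where $I,J\subset\{1,\dots,m\}$. Then $\|T_m\|^2=mr^{-2}\sum_sp_s(m)\zeta_{s,m}$, with
\[
p_s(m)=\binom rs\binom{m-r}{r-s}\Big/\binom mr\sim s!\binom rs^2m^{-s}.
\]
For $m\le Ln$, averaging a statistic $F$ over the permutations of $X_1,\dots,X_m$ does not increase $\|F\ind_\cE\|_q$ for any $q\ge1$. For $l\le m$, this averaging sends $\zeta_{s,l}$ to $\zeta_{s,m}$.

\medskip\noindent\textbf{Step 1: separating the overlaps.}
Let $m\asymp n$ and take $L$ large. Apply the averaging to $\|T_l\|^2$ for $l=\lfloor m/j\rfloor$, $j=1,\dots,r+1$. This gives $r+1$ linear combinations of $Y_{0,m},\dots,Y_{r,m}$. Their coefficient matrix converges to $(r^{-2}s!\binom rs^2j^{s-1})_{j,s}$, which is an invertible Vandermonde matrix up to diagonal factors. So there are constants $y_{s,m}$ with
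\begin{equation}\label{eq:sep}
\limsup_n\E[(Y_{s,m}-y_{s,m})^2;\cE]\le C_rB .
\end{equation}
The bound depends neither on $L$ nor on the ratio $m/n$.

\medskip\noindent\textbf{Step 2: averaging independent blocks.}
Fix $s\ge1$ and an integer $\nu$, put $l=\lfloor m/\nu\rfloor$, and enlarge $L$ accordingly. Let $\xi_1,\dots,\xi_\nu$ be copies of $Y_{s,l}-y_{s,l}$ computed from disjoint blocks of $X_1,\dots,X_m$. By \eqref{eq:sep} they are tight, and any weak limit point consists of independent copies of a variable with variance at most $C_rB$. The variables $\xi_j\ind_\cE$ are uniformly integrable. With $e=\E[\xi_1;\cE]$, it follows that
\[
\limsup_n\E\Big[\Big|\frac1\nu\sum_j\xi_j-e\Big|;\cE\Big]\le(C_rB/\nu)^{1/2}.
\]
Averaging over permutations turns $\nu^{-1}\sum_j\xi_j$ into $(m/l)^{s-1}Y_{s,m}-y_{s,l}$. Since $(m/l)^{s-1}\ge1$, the same bound holds for $Y_{s,m}$ minus a suitable constant. As $\nu$ is arbitrary, $Y_{s,m}$ minus its median tends to zero in probability.

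Finally,
\[
r^2\hat v_m=\sum_{s\ge1}m^sp_s(m)Y_{s,m}-\{1-p_0(m)\}Y_{0,m}.
\]
Here $m^sp_s(m)$ is bounded, $1-p_0(m)\to0$, and $Y_{0,m}-y_{0,m}$ is tight by \eqref{eq:sep}.
\end{proof}

The last lemma starts from G\"otze's symmetrization inequality; see \cite{BG}. It requires no lower bound on any individual eigenvalue.

\begin{lemma}[Decay of characteristic functions]\label{lem:decay}
Let $Y_i$ be independent, identically distributed and centered, with covariance $\Gamma$. Suppose that $\|\Gamma\|_\hs=1$, $\Lambda_7(\Gamma)\ge1/K$ and $\E\la Y_1,Y_2\ra^4\le K$. If $\tau>0$ and $\tau^3\nu^2\le1$, then for every $a\in\mathcal H$,
\[
\Big|\E\exp\Big(\ii\tau\sum_{i<j\le2\nu}\la Y_i,Y_j\ra+\ii\sum_{i\le2\nu}\la Y_i,a\ra\Big)\Big|\le C_K(1+\tau\nu)^{-7/2}.
\]
\end{lemma}

\begin{proof}
We may assume $\tau\nu\ge1$. Denote the expectation by $\phi$. Let $\chi$ be the characteristic functional of $Y_1$, let $\tilde Y=Y_1-Y_2$, and let $S$ be a sum of $\nu$ independent copies of $\tilde Y$. Condition on the last $\nu$ variables, apply Cauchy--Schwarz, and then integrate these variables out. This gives
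\begin{equation}\label{eq:sym}
|\phi|^2\le\E|\chi(\tau S)|^\nu,\qquad\text{where}\quad|\chi(u)|^2\le\exp\{-\E(1-\cos\la u,\tilde Y\ra)\}.
\end{equation}

Let $y_1,\dots,y_7$ be independent copies of $\tilde Y$ and put $v_j=\Gamma^{1/2}y_j$. Then $\Cov(v_j)=2\Gamma^2$ and $\E\|v_j\|^4\le C$. For any subspace $F$ of dimension at most six, $\E\operatorname{dist}(v_j,F)^2\ge2\Lambda_7(\Gamma)^2$. Applying the Paley--Zygmund inequality successively, we find that $\det(\la v_j,v_l\ra)\ge K^{-14}$ with probability at least $c$. Given $y=(y_j)$, the vector $V=(\la\tilde Y,y_j\ra)_{j\le7}$ has covariance $(2\la v_j,v_l\ra)$. By Markov's inequality there is thus a set $\mathcal G$ of tuples $y$, of probability at least $c$, on which $\E|V|^4\le C$ and $\Cov(V)\succeq cI_7$. On $\mathcal G$ the characteristic function of $V$ satisfies $|\chi_V(s)|\le e^{-c|s|^2}$ for $|s|\le c$.

We have $\E(1-\cos\la u,\tilde Y\ra)\ge c\,\E\{\sum_j(1-\cos\la u,y_j\ra)\mid\mathcal G\}$. By \eqref{eq:sym} and Jensen's inequality,
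\[
|\phi|^2\le\sup_{y\in\mathcal G}\E\exp\Big\{-c\nu\sum_j(1-\cos\tau\la S,y_j\ra)\Big\}=\sup_{y\in\mathcal G}\E\,\chi_V(\tau N)^\nu .
\]
Here $N\in\mathbb Z^7$ has independent symmetrized Poisson coordinates with characteristic function $e^{-c\nu(1-\cos x)}$. Its point probabilities are at most $C\nu^{-7/2}$, and $\E|N|^{14}\le C\nu^7$. Splitting according to whether $|\tau N|\le c$, we obtain
\[
|\phi|^2\le C\nu^{-7/2}\Big(1+\frac1{\tau\sqrt\nu}\Big)^7+C(\tau^2\nu)^7\le C(\tau\nu)^{-7},
\]
because $\tau^2\nu\le(\tau\nu)^{-1}\le1$.
\end{proof}

\section{Appendix: Proofs of results in Section~\ref{sec:main}}

To prove an asymptotic statement we may pass to a subsequence. By \ref{G1}, we may therefore assume $G(\Gamma)\Rightarrow G_\infty$, where $G_\infty$ has mean $0$, variance $2$ and a finite moment $\E e^{|G_\infty|/4}$. By \ref{G2} with $q=1$, its characteristic function vanishes at infinity, so its law is continuous. Weak convergence to $G_\infty$ is then the same as convergence in $\dk$. Under \ref{A1}, \eqref{eq:rho} gives $\rho_m\to0$ for all $m\asymp n$. Hence $\|Z_m\|^2-\tr\Omega_m\Rightarrow G_\infty$ by \ref{G1}.

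\medskip\noindent\textbf{Proof of Theorem~\ref{thm:boot}.}
Choose $\epsilon_n\to0$ so slowly that \ref{A2} holds with $\epsilon=\epsilon_n$. Let
\[
k'(x,y)=k(x,y)\ind\{|k(x,y)|\le\epsilon_nn,\ b(x)\le\epsilon_n\sqrt n,\ b(y)\le\epsilon_n\sqrt n\}.
\]
Then $\|k'-k\|_2\to0$ and $\mathcal L(k')\lesssim\epsilon_n^2$. Take the canonical projection of $k'$, and then its conditional expectation on $\mathcal F\otimes\mathcal F$ for a sufficiently fine finite $\sigma$-field $\mathcal F$. By Jensen's inequality, the result is a canonical kernel $\kappa$ of finite rank with
\[
\E\kappa^2\le1,\qquad\|\kappa-k\|_2\to0,\qquad\mathcal L(\kappa)\to0 .
\]
By Lemma~\ref{lem:proj}, $W_m-Q_m(\kappa)$ and $\|\hat A-A_\kappa\|_\hs$ tend to zero in $L^2$. By \ref{G1}, $G(\cK)\Rightarrow G_\infty$.

We use the Lindeberg replacement argument for polynomials \cite{Ro}. Write $\kappa(x,y)=u(x)^\top Du(y)$, where $u(X_1)$ is centered with identity covariance. Replace the vectors $u(X_i)$ one at a time by standard Gaussian vectors. If $Y_1,\dots,Y_m$ is a hybrid sequence, the part of the statistic involving $Y_i$ is $2R_i/(m-1)$, where $R_i=\sum_{j\ne i}Y_i^\top DY_j$. We have $\E R_i^2\le m$ and
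\[
\E R_i^4\le3m^2\E(Y_i^\top D^2Y_i)^2+\sum_{j\ne i}\E(Y_i^\top DY_j)^4\lesssim m^3\mathcal L(\kappa)+m^2=o(m^3).
\]
So $\E|R_i|^3=o(m^2)$. The first two Taylor terms cancel in each replacement. The characteristic function at $t$ therefore changes in total by $C|t|^3m^{-2}o(m^2)=o(1)$. With \ref{G3}, this gives $W_m\Rightarrow G_\infty$.

Lemma~\ref{lem:spec} with $B=\hat A$ shows that $\psi_{\hat A}(t)-\psi_\cK(t)\to0$ in probability for every $t$. This proves the bootstrap statement. If $F$ is the distribution function of $G(\Gamma)$, which is continuous, then
\begin{equation}\label{eq:quant}
|F(q^\star)-(1-\alpha)|\le\dk^\star(W_n^\star,G(\Gamma)).
\end{equation}
Since $F(W_n)$ is asymptotically uniform, $\Prob(W_n\le q^\star)\to1-\alpha$. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:LF}.}

\smallskip\noindent\emph{(d) implies (a).} For $m\in[n/2,n]$, \eqref{eq:W} and \ref{A3} give $V_m=W_m+o_P(1)$. Apply Theorem~\ref{thm:boot}.

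\smallskip\noindent\emph{(a) implies (b).} Apply Lemma~\ref{lem:window} and the method of moments.

\smallskip\noindent\emph{(b) implies (c).} By Lemma~\ref{lem:window}, the hypothesis of Lemma~\ref{lem:stable} holds with $B=2$. So for each $m\asymp n$ there are constants $d_m'$ with $\hat v_m-\tr\Omega_m=d_m'+o_P(1)$, and hence $W_m+d_m'\Rightarrow G_\infty$. The variables $W_m$ are centered and bounded in $L^2$. Thus $d_m'$ is bounded, and uniform integrability gives $d_m'\to\E G_\infty=0$. This proves \ref{A3} for every $m\asymp n$. By Theorem~\ref{thm:boot}, it remains to prove \ref{A2}.

By Lemma~\ref{lem:proj}, $Q_m\Rightarrow G_\infty$ for every $m\asymp n$. A diagonal argument gives a sequence $m\to\infty$ with $m=o(n)$ along which this still holds. Since $\E Q_m^2=2m/(m-1)\to\E G_\infty^2$, the variables $Q_m^2$ are uniformly integrable.

Let $f(x,y)$ be $k\ind\{|k|>\epsilon n\}$ or $k(x,y)\ind\{b(x)>\epsilon\sqrt n\}$. Let $\bar f$ be its canonical projection and put $H=m^{-1}\sum_{i\ne j}\bar f(X_i,X_j)$. Then
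\[
\E H^2\le2,\qquad\E(HQ_m)=2\E(fk).
\]
In the first case $\E|H|\le4m\E|f|\le4m/(\epsilon n)$. In the second case $f$ is centered in $y$, and
\[
\E|H|\le2\E\Big|\sum_{j=2}^mf(X_1,X_j)\Big|\le2\sqrt m\,\E[b;b>\epsilon\sqrt n]\le\frac{2\sqrt m}{\epsilon\sqrt n}.
\]
In both cases $\E|H|\to0$. For every $M>0$,
\[
2\E(fk)\le M\E|H|+\sqrt2\,\|Q_m\ind\{|Q_m|>M\}\|_2 .
\]
Letting $n\to\infty$ and then $M\to\infty$ gives $\E(fk)\to0$, which is \ref{A2}.

\smallskip\noindent\emph{(c) implies (d).} For Gaussian polynomials of degree two the $L^4$ and $L^2$ norms are comparable. By Paley--Zygmund, a tight family of them is bounded in $L^4$, so weak convergence implies convergence of means and variances. Hence (c) gives $\hat v_m-\tr\Omega_m\to0$ and $\|\hat A\|_\hs\to1$ in probability. The first statement contains \ref{A3}.

By the second and Lemma~\ref{lem:proj}, $J_m:=\ave_{i\ne j}k(X_i,X_j)^2\to1$ in probability for every $m\asymp n$. The same then holds along some $m\to\infty$ with $m=o(n)$. Since $J_m\ge0$ and $\E J_m=1$, the convergence holds in $L^1$. Let $\mathcal B$ be the event that $|k(X_i,X_j)|>\epsilon n$ or $b(X_i)>\epsilon\sqrt n$ for some distinct $i,j\le m$. Then
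\[
\Prob(\mathcal B)\le\frac{m^2}{\epsilon^2n^2}+\frac m{\epsilon^2n}\to0 .
\]
Each expectation in \ref{A2} is at most $\E[J_m;\mathcal B]$, which tends to zero. \qed

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:suff}.}
(i) Put $M_4=\E\|h\|^4$. We have $\rho_n\le\tr(\Sigma_n-\Gamma)\lesssim M_4^{1/2}/n$, which gives \ref{A1}. Next, $\E k^4\le M_4^2=o(n^2)$ and $\E b^4\le M_4=o(n)$, which give \ref{A2}. Finally, $\hat v_m=mr^{-2}\sum_{s\ge1}p_s(m)(\zeta_{s,m}-\zeta_{0,m})$ has bounded coefficients. Each $\zeta_{s,m}$ is a $U$-statistic with variance at most $2rM_4/m$. In the original normalization this yields
\begin{equation}\label{eq:delta}
\|\hat v_m-\tr\Omega_m\|_2^2\lesssim\E\|h-\theta\|^4/m,
\end{equation}
and \ref{A3} follows.

(ii) Lemma~\ref{lem:stable} applies with $\cE$ the whole space. The variance of $\hat v_m=\|T_m\|^2-W_m$ is bounded, so we may take $d_m=\E\hat v_m=\tr\Sigma_m$. \qed

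\medskip\noindent\textbf{Proof of Theorem~\ref{thm:rate}.}
We may assume that $\rho_n\le1$ and that $n$ exceeds a constant depending on $(r,K)$. By \ref{G2}, $|\psi_\Gamma(t)|\le C(1+|t|)^{-7/2}$, so $G(\Gamma)$ has a bounded density.

\medskip\noindent\textbf{Step 1: conditional characteristic functions.}
Consider $(n-1)^{-1}\sum_{i\ne j}\la Y_i,Y_j\ra$, where each $Y_i$ is either $g(X_i)$ or an independent $N(0,\Gamma)$ element. We may omit one index and add a linear function of $\sum_iY_i$. Take a block of at least $cn$ summands of the same type and condition on the others. For $|t|\le\sqrt n$, the conditional characteristic function is then bounded by $C\omega(t)$, where
\[
\omega(t)=\{1+\min(|t|,n^{1/4})\}^{-7/2}.
\]
Indeed, apply Lemma~\ref{lem:decay} with $\tau=2|t|/(n-1)$ and $\nu=\lfloor c'\min(n,\tau^{-3/2})\rfloor$, conditioning also on the rest of the block.

\medskip\noindent\textbf{Step 2: the quadratic part.}
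Replace the $g(X_i)$ by Gaussian elements one at a time. Let $Q'$ be the statistic without index $i$, and let $S=\sum_{j\ne i}Y_j$. For fixed $y$, expand
\[
s\mapsto\E\exp\big[\ii t\{Q'+2s\la S,y\ra/(n-1)\}\big]
\]
to second order on $[0,1]$. The resulting polynomial has the same expectation under both laws of $y$.

To bound the third derivative, choose four disjoint blocks of $\lfloor(n-1)/8\rfloor$ summands of the same type. Write $S=S_0+S_1+\dots+S_4$, where $S_1,\dots,S_4$ are the block sums. Each product in the expansion of $\la S,y\ra^3$ misses one of the four blocks, and Step~1 applies to that block. For either law of $y$ we have $\E\la Y_j,y\ra^4\le C$, and hence $\E\la S_l,y\ra^4\le Cn^2$. Each replacement therefore costs at most $C|t|^3n^{-3/2}\omega(t)$. With \ref{G3},
\[
|\E e^{\ii tQ_n}-\psi_\Gamma(t)|\le Cn^{-1/2}(|t|+|t|^3)\,\omega(t),\qquad|t|\le n^{1/4}.
\]
For $n^{1/4}\le|t|\le\sqrt n$, both characteristic functions are $O(n^{-7/8})$. Esseen's smoothing inequality gives
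\begin{equation}\label{eq:Qrate}
\dk(Q_n,G(\Gamma))\le Cn^{-1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: random perturbations.}
Let $\Delta$ be a Hilbert-valued statistic of degree at most $D$. We claim that
\begin{equation}\label{eq:conc}
\sup_x\Prob(|Q_n-x|\le\|\Delta\|)\le C_D\{(\E\|\Delta\|^2)^{1/2}+n^{-1/2}\}.
\end{equation}
We use a block decomposition as in \cite{LLSSX}. Split the sample into $D+1$ nearly equal blocks. Every Hoeffding component of $\Delta$ misses a block. So $\Delta=\sum_{l=0}^D\Delta_l$, where $\Delta_l$ does not depend on block $l$ and $\E\|\Delta_l\|^2\le\E\|\Delta\|^2$.

Since $\int_0^{\sqrt n}\omega\le C$, Step~1 and Esseen's concentration inequality show that, given the observations outside block $l$, the event $|Q_n-x|\le s$ has probability at most $C(s+n^{-1/2})$. Take $s=(D+1)\|\Delta_l\|$, take expectations, and sum over $l$. This proves \eqref{eq:conc}.

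Apply \eqref{eq:conc} to $\Delta=W_n-Q_n$ and to $\Delta=V_n-Q_n$. With Lemma~\ref{lem:proj} and \eqref{eq:Qrate}, we get
\[
\dk(W_n,G(\Gamma))\le C\varepsilon_n,\qquad\dk(V_n,G(\Gamma))\le C(\varepsilon_n+\delta_n).
\]

\medskip\noindent\textbf{Step 4: the bootstrap.}
Use Lemma~\ref{lem:spec} with $\kappa=k$ and $B=\hat A$. Then $\E\xi^2\le C\varepsilon_n^2$. If $\xi\le c$, then $\Lambda_7(\hat A)\ge1/(2K)$. The inequality $|e^u-e^v|\le|u-v|\max(|e^u|,|e^v|)$ and \ref{G2} give
\[
|\psi_{\hat A}(t)-\psi_\Gamma(t)|\le C\xi(t^2+|t|^3)(1+|t|)^{-7/2}.
\]
By Fourier inversion,
\begin{equation}\label{eq:xi}
\dk^\star(W_n^\star,G(\Gamma))\le C\xi,
\end{equation}
and this is trivial if $\xi>c$. This completes \eqref{eq:r1}.

Since the density of $G(\Gamma)$ is bounded, the shift $\hat v_n-\tr\Omega_n$ costs at most $C\delta_n$ in expectation. For the same reason, \ref{G1} gives $\dk(G(\Gamma),G(\Omega_n))\le C\sqrt{\rho_n}$. This completes \eqref{eq:r3}.

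\medskip\noindent\textbf{Step 5: coverage.}
The laws $G(\Gamma)$ allowed by the hypotheses form a relatively compact family. Its limit points have the form $\lambda_0z_0+\sum_j\lambda_j(z_j^2-1)$ with $\lambda_j\ge0$. By the bound on $\psi_\Gamma$, their densities are continuous, and weak convergence implies uniform convergence of densities. Each density is a convolution with a normal or a chi-square density, so it is positive wherever the distribution function lies in $(0,1)$. By compactness, $F'\ge c_\alpha$ on the set where $|F-(1-\alpha)|\le\frac12\min(\alpha,1-\alpha)$.

Let $q=F^{-1}(1-\alpha)$. By \eqref{eq:quant} and \eqref{eq:xi}, $|q^\star-q|\le C_\alpha\xi$ whenever $\xi\le c_\alpha$. So the events $\{W_n\le q^\star\}$ and $\{Q_n\le q\}$ can differ only if
\[
\xi>c_\alpha\qquad\text{or}\qquad|Q_n-q|\le|W_n-Q_n|+C_\alpha\xi .
\]
The first event has probability at most $C_\alpha\varepsilon_n^2$. For the second, apply \eqref{eq:conc} to a constant multiple of $(W_n-Q_n,\ \Xi,\ \hat A-A_k)$, which has degree at most $\max(3,2r)$. Together with \eqref{eq:Qrate}, this proves \eqref{eq:r2}. \qed

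\section{Appendix: Proofs of results in Section~\ref{sec:app}}

\textbf{Proof of Theorem~\ref{thm:minimax}.}
Put $\mu=\sqrt n\,\theta/r$. The test rejects when $W^0>q^\star$, where
\[
W^0=n\|U_n\|^2/r^2-\hat v_n=W_n+2\la\mu,T_n\ra+\|\mu\|^2 .
\]

\noindent\textbf{Step 1: part (i).}
Chebyshev's inequality gives $q^\star\le(2/\alpha)^{1/2}\|\hat A\|_\hs$. By Lemma~\ref{lem:proj}, $\E|W_n|+\E\|\hat A\|_\hs\lesssim(1+\rho_n)\sigma$. Also $\E\la\mu,T_n\ra^2\le(1+\rho_n)\sigma\|\mu\|^2$. If the test accepts, one of $|W_n|$, $2|\la\mu,T_n\ra|$ and $q^\star$ is at least $\|\mu\|^2/3$. Markov's inequality now gives (i).

\medskip\noindent\textbf{Step 2: power near $P_0$.}
From now on $\sigma=1$ under $P_0$. Let $\Sigma=\Cov_{P_0}(h)$, so that $\|\Sigma\|_\hs\le K^{1/4}$. Suppose $|dP/dP_0-1|\le\eta_n$. For $u\in\mathcal H$, the function $\int\la h(x,\cdot),u\ra\,dP^{r-1}$ differs from $\la g(x),u\ra$ by at most $C\eta_n\la u,\Sigma u\ra^{1/2}$ in $L^2(P_0)$. Variances under $P$ and $P_0$ agree up to a factor $1\pm\eta_n$. Hence
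\[
|\la u,(\Gamma_P-\Gamma)u\ra|\le C\eta_n\la u,\Sigma u\ra .
\]
Summing squares over an eigenbasis of $\Gamma_P-\Gamma$ gives $\|\Gamma_P-\Gamma\|_\hs\le C\eta_n$. Moreover \ref{B1} holds under $P$ with a larger constant. The first claim of (ii) thus follows from (i).

Suppose also that $\|\Gamma\|_\op\to0$. Along any sequence of such $P$, Theorem~\ref{thm:boot} gives $W_n\Rightarrow N(0,2)$ and $q^\star\to\sqrt2\,\Phi^{-1}(1-\alpha)$ in probability. Further, $\E\la\mu,T_n\ra^2=o(\|\mu\|^2)$. Therefore
\begin{equation}\label{eq:alt}
W^0\Rightarrow N(\gamma,2)\qquad\text{whenever }\|\mu\|^2\to\gamma<\infty,
\end{equation}
and the power tends to one if $\|\mu\|\to\infty$. So the minimal power of $\hat\phi_n$ is asymptotically at least the value in (iii), and its size tends to $\alpha$. It remains to prove the bounds for arbitrary tests.

\medskip\noindent\textbf{Step 3: a prior on perturbations.}
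All integrals in this step are under $P_0$. Fix $\gamma>\beta$. By \ref{B2}, we can choose $M\to\infty$ with $M(\tr\Gamma)\log n=o(n\eta_n^2)$. Let $\mathcal B=\{\|g\|^2>M\tr\Gamma\}$. Let $\tilde g$ be $g\ind_{\mathcal B^c}$ minus its mean, and let $\tilde\Gamma=\Cov(\tilde g)$. With $e=\E[g;\mathcal B]$,
\[
\Gamma':=\E\,g\otimes\tilde g=\E[g\otimes g;\mathcal B^c]=\tilde\Gamma+e\otimes e .
\]
By Cauchy--Schwarz, $\|e\|^2\le1/M$ and $\|\Gamma-\Gamma'\|_\hs^2=\E[k^2;\mathcal B\times\mathcal B]\le\sqrt K/M$. Thus $\tilde\Gamma\preceq\Gamma$ and $\|\tilde\Gamma\|_\hs\to1$.

Take finitely many eigenpairs $(\lambda_j,u_j)$ of $\tilde\Gamma$ with $\sum_j\lambda_j^2\to1$. For independent uniform signs $w_j$, put
\[
w=\sum_jw_ju_j,\qquad\varphi_w=(\gamma/n)^{1/2}\la\tilde g,w\ra .
\]
For an independent copy $w'$,
\begin{equation}\label{eq:overlap}
O:=\int\varphi_w\varphi_{w'}\,dP_0=\frac\gamma n\sum_j\lambda_jw_jw_j' .
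\end{equation}
The parameter of the signed measure $(1+\varphi_w)P_0$ is
\[
\theta_w=r(\gamma/n)^{1/2}\Gamma'w+\sum_{a\ge2}\binom ra\int g_a\,\varphi_w^{\otimes a}\,dP_0^a .
\]
Here $\|\tilde\Gamma w\|^2=\sum_j\lambda_j^2\to1$ and $\E_w\|(\Gamma'-\tilde\Gamma)w\|^2\le\|e\|^4\to0$. By Cauchy--Schwarz in $L^2(P_0^{2a})$ and Khintchine's inequality,
\[
\E_w\Big\|\int g_a\,\varphi_w^{\otimes a}\,dP_0^a\Big\|^2\le\|\Gamma_a\|_\hs\,\|\E_w\varphi_w^{\otimes2a}\|_2=\|\Gamma_a\|_\hs(\E O^{2a})^{1/2}\lesssim n^{-a}.
\]
Hence $n\|\theta_w\|^2/r^2\to\gamma$ in probability.

Let $\bar\varphi_w$ be $\varphi_w\ind\{|\varphi_w|\le\eta_n/2\}$ minus its mean. Then $|\bar\varphi_w|\le\eta_n$, and $P_w=(1+\bar\varphi_w)P_0$ is a probability measure. For fixed $x$, the variable $\varphi_w(x)$ is a Rademacher sum with variance at most $4\gamma M\tr\Gamma/n=o(\eta_n^2/\log n)$. So $\E_w\|\bar\varphi_w-\varphi_w\|_2^2$ decays faster than any power of $n$. There are therefore sets $\mathcal W$ of sign vectors, with probability tending to one, on which
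\[
\|\bar\varphi_w-\varphi_w\|_2\le n^{-2}\qquad\text{and}\qquad n\|\theta_w\|^2/r^2\to\gamma\ \text{ uniformly}.
\]
On $\mathcal W$ we have $\|\theta(P_w)-\theta_w\|\le C\|\Sigma\|_\op^{1/2}n^{-2}$. Thus $n\|\theta(P_w)\|^2/r^2\to\gamma$ uniformly, and $P_w\in\mathcal A_n(\beta)$ for large $n$.

\medskip\noindent\textbf{Step 4: the lower bounds.}
Let $\bar L=\E_w\{\prod_{i\le n}(1+\varphi_w(X_i))\mid\mathcal W\}$. Its $L^1(P_0^n)$ distance from the likelihood ratio of the mixture $\E_w(P_w^n\mid\mathcal W)$ is at most $(1+n^{-2})^n-1\to0$. Hence
\begin{equation}\label{eq:mix}
\inf_{\mathcal A_n(\beta)}\E_P\phi_n\le\E_{P_0}(\bar L\phi_n)+o(1).
\end{equation}
We have $\E_{P_0}\bar L=1$. For large $n$, $|O|\le\gamma\tr\Gamma/n\le1$, and so \eqref{eq:overlap} gives
\[
\E_{P_0}\bar L^2=\E\{(1+O)^n\mid w,w'\in\mathcal W\}\le\{1+o(1)\}\prod_j\cosh(\gamma\lambda_j)\le e^{\gamma^2/2}+o(1).
\]
Apply Cauchy--Schwarz to $\E_{P_0}\{(\bar L-1)\phi_n\}$ and let $\gamma\downarrow\beta$. This proves (ii).

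For (iii), let $Y\sim N(0,2)$ and $\ell(x)=e^{\gamma x/2-\gamma^2/4}$, the density of $N(\gamma,2)$ with respect to $N(0,2)$. Then $\E\ell(Y)^2=e^{\gamma^2/2}$. Put $\ell_R=\min(\ell,R)$. Applying \eqref{eq:alt} under $P_0$ and under the $P_w$ gives
\[
\E_{P_0}\ell_R(W^0)^2\to\E\ell_R(Y)^2,\qquad\E_{P_0}\{\bar L\,\ell_R(W^0)\}\to\E\{\ell(Y)\ell_R(Y)\}.
\]
Together with the bound on $\E_{P_0}\bar L^2$, this yields
\[
\limsup_n\E_{P_0}\{\bar L-\ell_R(W^0)\}^2\le\E\{\ell(Y)-\ell_R(Y)\}^2,
\]
and the right side tends to zero as $R\to\infty$. With $s=\ell(\sqrt2\,\Phi^{-1}(1-\alpha))$, we have $\ell_R(W^0)\phi_n\le s\phi_n+\{\ell_R(W^0)-s\}_+$. Therefore
\[
\limsup_n\E_{P_0}(\bar L\phi_n)\le s\alpha+\E\{\ell(Y)-s\}_+=\Phi\big(\gamma/\sqrt2-\Phi^{-1}(1-\alpha)\big).
\]
Use \eqref{eq:mix} and let $\gamma\downarrow\beta$. The bound applies in particular to $\hat\phi_n$, so Step~2 completes (iii). \qed

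\medskip\noindent\textbf{Proof of Proposition~\ref{prop:kendall}.}
The kernel is invariant under increasing transformations of the coordinates, so we may take $P=N(0,R)$. We first show that
\begin{equation}\label{eq:k4}
\|\la h-\tau,u\ra\|_4\le C\|u\|,\qquad u\in\R^d .
\end{equation}
We have $\la h,u\ra=s^\top Bs$, where $B$ is symmetric with zero diagonal, $\|B\|_\hs\le\|u\|$, and $s$ is the sign vector of some $Y\sim N(0,R)$. Following Barber and Kolar \cite{BK}, write $Y=K^{-1/2}\zeta+Y'$, with $\zeta\sim N(0,I_p)$ independent of $Y'$. Given $Y'$, the signs are independent with means $\mu_j=2\Phi(\sqrt K\,Y_j')-1$. The vector $\mu$ is centered and is a $C$-Lipschitz function of a standard Gaussian vector. With $e=s-\mu$,
\[
s^\top Bs=e^\top Be+2e^\top B\mu+\mu^\top B\mu .
\]
The Gaussian Poincar\'e inequality in $L^4$, applied to each coordinate of $B\mu$, gives $(\E\|B\mu\|^4)^{1/4}\le C\|B\|_\hs$. Applied to $\mu^\top B\mu$, it then bounds the centered $L^4$ norm of the last term by $C\|B\|_\hs$. The first two terms are conditionally centered and obey the same bound, by the Hanson--Wright and Hoeffding inequalities. This proves \eqref{eq:k4}.

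It follows that $\|\Gamma\|_\op\le C$. Since $\|h'-\tau\|\le2\sqrt d$, it also follows that $\E\la h-\tau,h'-\tau\ra^4\le Cd^2$.

The coordinate $g_{jl}(x)+\tau_{jl}$ is a continuous function of $(x_j,x_l)$. It tends to $1$ at $(\infty,\infty)$ and to $-1$ at $(\infty,-\infty)$. Its variance is therefore a positive continuous function of $R_{jl}$ on the compact set $|R_{jl}|\le1-1/K$. So all diagonal entries of $\Gamma$ are at least $c$. Consequently $\sigma\asymp p$, $\tr\Gamma\asymp p^2$ and $\Lambda_7(\Gamma)^2\ge\sigma^2-C$, and \ref{B1} holds. Parts (i)--(iii) follow from Theorems~\ref{thm:rate} and~\ref{thm:minimax}.

For (iv), \ref{A1} and \ref{A2} follow from \ref{B1}. The coordinates of $T_m$ are pairwise independent. Indeed, given the observations of one variable, its tau coefficients with two other variables are independent and have a fixed law. The coordinates also have bounded fourth moments. Hence $\Var(\|T_m\|^2)\le Cd\le C'\sigma^2$, and Proposition~\ref{prop:suff}(ii) applies.

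For the H\'ajek projection, $g_{jl}=u_ju_l$ with $u_j$ independent and uniform on $[-1,1]$. The variable $\|g\|^2=\sum_{j<l}u_j^2u_l^2$ has variance of order $p^3$ and bounded kurtosis. Its sample mean is thus asymptotically normal on the scale $p^{3/2}/\sqrt m$. By the formula for $\hat v_m$ in Remark~\ref{rem:ell}, condition \ref{A3} for the kernel $g$ holds exactly when $p=o(n)$. Theorem~\ref{thm:LF} completes the proof. \qed

\end{document}
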